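\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the limit of the growth rates of braid monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Flores and Gonz\'alez-Meneses: the exponential growth rates of the positive braid monoids converge to $3.233636\ldots$, which is the growth rate of the coefficients of the leading root of the partial theta function.

The proof studies the quotient of two consecutive M\"obius polynomials. This quotient counts braids, it converges to the leading root (up to sign), and a quadratic identity bounds it independently of the number of strands. No automata and no Perron--Frobenius theory are needed. We also recover the description of the coefficients of the leading root as numbers of braids, and the determinantal formulae for the growth functions in types $A$, $B$ and $D$.
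\end{abstract}

\section{Introduction}

The \emph{positive braid monoid} $A_n$ is generated by $a_1,\ldots,a_n$, subject to the relations $a_ia_j=a_ja_i$ for $|i-j|>1$ and $a_ia_ja_i=a_ja_ia_j$ for $|i-j|=1$. Garside~\cite{Garside} proved that it is cancellative and has least common multiples. Brieskorn--Saito~\cite{BS} and Deligne~\cite{Deligne} extended these properties to all Artin--Tits monoids of spherical type. The little we need of this theory is collected in Section~\ref{S:growth}.

This paper is about the exponential growth rate $\rho_n$ of $A_n$ with respect to the standard generators, and about its limit as $n$ tends to infinity. Deligne~\cite{Deligne} showed that the growth function of $A_n$ is the inverse of a polynomial $H_n(t)$, the \emph{M\"obius polynomial}. Bronfman~\cite{Bronfman} found a linear recurrence for these polynomials, and Matsumori~\cite{Matsumori} computed their generating function. Vershik, Nechaev and Bikbov~\cite{VNB} proved that $\rho_n\leq 4$, and Jug\'e~\cite{Juge} placed the limit between $2.5$ and $4$.

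The limit was identified by Flores and Gonz\'alez-Meneses~\cite{FG}, in terms of the \emph{partial theta function}
$$
  f(x,t)=\sum_{j\geq 0}t^{\binom j2}x^j .
$$
Exactly one formal power series
$$
  \xi_0(t)=\sum_{k\geq 0}L_kt^k=1+t+2t^2+4t^3+9t^4+\cdots
$$
satisfies $f(-\xi_0(t),t)=0$. The series $-\xi_0$ is the \emph{leading root} studied by Sokal~\cite{Sokal}. Let $A_\infty$ be the union of the monoids $A_n$, and order words lexicographically with $a_1<a_2<\cdots$. We will reprove the following two results of~\cite{FG}, the second being the main one.

\medskip\noindent
{\bf Theorem~\ref{T:coefficients}.} {\it For every $k\geq 0$, exactly $L_k$ braids of length $k$ in $A_\infty$ have a maximal lexicographic representative beginning with $a_1$. (For $k=0$ the trivial braid is counted.)}

\medskip\noindent
{\bf Theorem~\ref{T:limit}.} {\it One has
$$
  \lim_{n\to\infty}\rho_n=\lim_{k\to\infty}\sqrt[k]{L_k}=q_\infty=3.233636\ldots,
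$$
where $q_\infty$ is the constant of Katkova, Lobova and Vishnyakova.}

\medskip
The argument in~\cite{FG} passes through a bijective description of all the powers of $\xi_0$, an automaton recognizing lexicographic representatives, and a uniform estimate for the Perron--Frobenius eigenvector of that automaton, proved in the separate paper~\cite{FGlex}. In the arXiv version, to which all our comments refer, one of its steps also fails as written; see Remark~\ref{R:convergent}.

We replace all this by a study of the quotient $R_n=H_{n-1}/H_n$. By inclusion--exclusion, $R_n$ counts the braids of $A_n$ that cannot begin with any generator other than $a_1$, and Bronfman's recurrence then says that $R_n$ converges to $\xi_0$. The difficulty is to show that $\xi_0$ grows no faster than the monoids do. This comes from a single term of a quadratic identity (Lemma~\ref{L:quadratic}), which gives
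$$
   R_n(t)\leq \frac{1}{t^2(1-t)}\qquad\mbox{for all $n\geq 1$ and } 0<t<1/\lim_m\rho_m .
$$
The equality of the two limits in Theorem~\ref{T:limit} is thus elementary. A theorem of~\cite{KLV} is quoted only afterwards, to recognize their common value. The use of such quotients is familiar from the study of the first zero of independence polynomials~\cite{ScottSokal}.

Section~\ref{SS:determinants} derives the determinantal formulae of~\cite{FG}. It is not used elsewhere, and may be skipped by a reader interested only in the two theorems above.

\section{Growth functions of Artin--Tits monoids}\label{S:growth}

Let $M$ be an Artin--Tits monoid of spherical type, and let $\mathcal A$ be its set of standard generators, or atoms. The defining relations preserve the length of a word and the set of letters occurring in it. We write $\|b\|$ for the length of $b\in M$. We say that $a$ is a \emph{prefix} of $b$ if $b=ac$ for some $c\in M$.

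We use the following classical facts~\cite{BS,Deligne}. The monoid $M$ is cancellative. Every $S\subset\mathcal A$ has a least common multiple $\vee S$ for the prefix order, with $\vee\emptyset=1$. The length $\|\vee S\|$ is the number of reflections in the Coxeter group generated by $S$. Hence it is additive over the connected components of the Coxeter graph of $S$, and a component of type $A_r$, $B_r$ or $D_r$ contributes $\binom{r+1}{2}$, $r^2$ or $r(r-1)$, respectively.

The \emph{growth function} of a subset $Y\subset M$ is $g_Y(t)=\sum_{b\in Y}t^{\|b\|}$. For $J\subset\mathcal A$, put
$$
  H_J(t)=\sum_{S\subset J}(-1)^{|S|}\,t^{\|\vee S\|}.
$$
This polynomial depends only on the Coxeter graph of $J$. The next lemma is the usual proof of Deligne's formula~\cite{Deligne,Bronfman,Saito}, applied to an arbitrary set of atoms.

\begin{lemma}\label{L:sieve}
The set of elements of $M$ having no prefix in $J$ has growth function $H_J\,g_M$. In particular, $H_{\mathcal A}\,g_M=1$.
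\end{lemma}

\begin{proof}
The elements admitting every atom of $S$ as a prefix are the products $(\vee S)c$ with $c\in M$. By cancellativity, their growth function is $t^{\|\vee S\|}g_M$. Now apply inclusion--exclusion over $S\subset J$. If $J=\mathcal A$, only the trivial element is counted.
\end{proof}

For $M=A_n$ we write $g_n=g_M$ and $H_n=H_{\mathcal A}$, and we set $H_{-1}=H_0=1$. For instance, $H_1=1-t$.

Let $\alpha_k$ be the number of elements of length $k$ in $A_n$. As $\alpha_{k+l}\leq\alpha_k\alpha_l$, Fekete's lemma shows that the growth rate $\rho_n=\lim_k\sqrt[k]{\alpha_k}$ exists and that $\alpha_k\geq\rho_n^k$. So $g_n(t)$ converges for $0\leq t<1/\rho_n$, and tends to infinity as $t\to1/\rho_n$. Since $H_n=1/g_n$, we obtain
\begin{equation}\label{E:sign}
  H_n(t)>0\quad\mbox{for }0\leq t<1/\rho_n,\qquad\qquad H_n(1/\rho_n)=0 .
\end{equation}
The relations preserve the set of letters of a word, so $A_n$ embeds in $A_{n+1}$, and an element of $A_n$ has the same prefixes in $A_n$ as in $A_\infty$. Thus $1=\rho_1\leq\rho_2\leq\cdots$. We denote the limit by $\rho$, allowing $\rho=\infty$ for the moment.

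\section{M\"obius polynomials}

\subsection{Two recurrences (type A)}

\begin{lemma}[Bronfman~\cite{Bronfman}]\label{L:linear}
For every $n\geq0$,
\begin{equation}\label{E:linear}
   \sum_{j=0}^{n+1}(-1)^j\,t^{\binom j2}H_{n-j}=0 .
\end{equation}
Equivalently, the series $\Phi(x)=\sum_{m\geq0}H_{m-1}\,x^m$ equals $1/f(-x,t)$.
\end{lemma}

\begin{proof}
Given $S\subset\{a_1,\ldots,a_n\}$, let $j\in\{1,\ldots,n+1\}$ be the least index with $a_j\notin S$. Then $S$ consists of $a_1,\ldots,a_{j-1}$ and an arbitrary subset of $\{a_{j+1},\ldots,a_n\}$, and no edge of the Coxeter graph joins the two parts. So the sets with a given $j$ contribute $(-1)^{j-1}t^{\binom j2}H_{n-j}$ to $H_n$. This proves~(\ref{E:linear}), whose left side is the coefficient of $x^{n+1}$ in $f(-x,t)\Phi(x)$.
\end{proof}

The second recurrence has the advantage of containing no signs.

\begin{lemma}\label{L:quadratic}
For every $n\geq0$,
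\begin{equation}\label{E:quadratic}
   H_n=\sum_{j=0}^{n+1}t^j\,H_{j-1}\,H_{n+1-j} .
\end{equation}
\end{lemma}

\begin{proof}
As $\binom{j+1}{2}=\binom j2+j$, we have the classical equation $f(-x,t)=1-xf(-tx,t)$. By Lemma~\ref{L:linear} it reads $1/\Phi(x)=1-x/\Phi(tx)$, that is,
$$
   x\,\Phi(x)=\Phi(tx)\,\bigl(\Phi(x)-1\bigr).
$$
Compare the coefficients of $x^{n+2}$.
\end{proof}

\subsection{Determinantal formulae (types A, B and D)}\label{SS:determinants}

Given polynomials $c_0,\ldots,c_{m-1}$, let $\mathcal M$ be the following square matrix of order $m$. Its entry $(i,m)$ is $c_{m-i}$. For $j<m$, its entry $(i,j)$ is $t^{\binom{j-i+1}{2}}$ if $j\geq i-1$, and $0$ otherwise.

\begin{theorem}[\cite{FG}]
One has $g_M=1/\det\mathcal M$ in each of the following cases:
\begin{itemize}
\item $M=A_n$, with $m=n+1$ and $c_r=t^{\binom{r+1}{2}}$;
\item $M=B_n$, with $m=n+1$ and $c_r=t^{r^2}$;
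\item $M=D_n$, with $m=n$ and $c_r=2t^{\binom{r+1}{2}}-t^{r(r+1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $T_m$ be the matrix $\mathcal M$ obtained with $c_r=t^{\binom{r+1}{2}}$, and put $\det T_0=1$. Deleting row $m-r$ and the last column of any $\mathcal M$ leaves a block triangular matrix, whose diagonal blocks are $T_{m-1-r}$ and a unitriangular matrix. Hence
$$
   \det\mathcal M=\sum_{r=0}^{m-1}(-1)^rc_r\det T_{m-1-r}.
$$
For $\mathcal M=T_{n+1}$ this is the recurrence~(\ref{E:linear}), so $\det T_{n+1}=H_n$ by induction. This settles type $A$. In the other cases, by Lemma~\ref{L:sieve}, we must check that $H_{\mathcal A}=\sum_{r=0}^{m-1}(-1)^rc_rH_{m-2-r}$.

In type $B_n$, the graph is a path $a_1,\ldots,a_n$ whose last edge has label $4$. Sort the sets $S$ by the largest $r\in\{0,\ldots,n\}$ such that $S$ contains the last $r$ atoms. The rest of $S$ is any subset of $\{a_1,\ldots,a_{n-1-r}\}$, so the contribution is $(-1)^rt^{r^2}H_{n-1-r}$, as required.

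In type $D_n$, the atoms $a_{n-1}$ and $a_n$ are attached to the end $a_{n-2}$ of the path $a_1,\ldots,a_{n-2}$. Sort the sets $S$ by the largest $r\in\{0,\ldots,n-2\}$ such that $S$ contains the last $r$ atoms of this path. According as $S$ contains none, one or both of $a_{n-1},a_n$, we get the three terms in
$$
   H_{\mathcal A}=\sum_{r=0}^{n-2}(-1)^r\Bigl(t^{\binom{r+1}{2}}-2t^{\binom{r+2}{2}}+t^{(r+1)(r+2)}\Bigr)H_{n-3-r}.
$$
By~(\ref{E:linear}), the first terms add up to $H_{n-2}=c_0H_{n-2}$. The others give $\sum_{r=1}^{n-1}(-1)^rc_rH_{n-2-r}$.
\end{proof}

\section{Growth rates}

\subsection{The leading root and the constant $q_\infty$}

The equation $f(-\xi,t)=0$ can be written as $\xi=1+\sum_{j\geq2}(-1)^jt^{\binom j2}\xi^j$. This expresses each coefficient of a power series $\xi$ in terms of the preceding ones, so there is exactly one solution $\xi_0$.

The constant $q_\infty$ is defined by the following theorem of Katkova, Lobova and Vishnyakova.

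\begin{theorem}[{\cite{KLV}; see also \cite[Theorem D]{NV}}]\label{T:KLV}
There is a constant $q_\infty=3.233636\ldots$ such that, for $0<t<1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $t\leq1/q_\infty$;
\item[(ii)] the entire function $x\mapsto f(x,t)$ has only real zeros;
\item[(iii)] $f(-x,t)\leq0$ for some $x\in(1,1/t)$.
\end{enumerate}
\end{theorem}

In the references this is stated for $\sum_jz^ja^{-j^2}=f(z/a,a^{-2})$, with $a>1$ and the interval $-a^3<z<-a$. We have put $t=a^{-2}$ and $x=-z/a$.

\subsection{Counting braids with the partial theta function}

Let $X$ be the set of braids in $A_\infty$ having no prefix $a_j$ with $j\geq2$. It consists of the trivial braid and of the braids whose maximal lexicographic representative begins with $a_1$. Lemma~\ref{L:sieve}, applied to $M=A_n$ and $J=\{a_2,\ldots,a_n\}$, shows that the growth function of $X\cap A_n$ is
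\begin{equation}\label{E:quotient}
   R_n=\frac{H_{n-1}}{H_n}\qquad(n\geq1).
\end{equation}

\begin{theorem}\label{T:coefficients}
For every $k\geq0$, the set $X$ has exactly $L_k$ elements of length $k$. All of them lie in $A_n$ if $n\geq k$.
\end{theorem}

\begin{proof}
We begin with the second claim, arguing as in~\cite{FG}. Suppose that a word of length $k$ contains a letter of index greater than $k$. Then it omits some $a_j$ with $j\leq k$. Its first letter of index greater than $j$ commutes with all the earlier letters, so it is a prefix of the braid. Hence this braid is not in $X$.

It follows that the series $\xi=g_X$ is well defined, and that $R_n$ agrees with $\xi$ up to degree $n$. Put $R_0=1$ and divide~(\ref{E:linear}) by $H_n$:
$$
   \sum_{j=0}^{n+1}(-1)^j\,t^{\binom j2}\,R_nR_{n-1}\cdots R_{n-j+1}=0 .
$$
Only boundedly many values of $j$ affect a given power of $t$, so we may let $n\to\infty$ coefficient by coefficient. We get $f(-\xi,t)=0$, and therefore $\xi=\xi_0$.
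\end{proof}

\subsection{The limit of the growth rates}

We now bound the numbers $L_k$ from above and from below.

\begin{proposition}\label{P:upper}
If $0<t<1/\rho$, then $\displaystyle\xi_0(t)\leq\frac1{t^2(1-t)}$. Hence $\limsup_k\sqrt[k]{L_k}\leq\rho$.
\end{proposition}

\begin{proof}
By~(\ref{E:sign}), all the numbers $H_m(t)$ are positive. For $n\geq1$, keep only the term $j=2$ in~(\ref{E:quadratic}):
$$
   H_n(t)\geq t^2(1-t)\,H_{n-1}(t).
$$
The series $R_n$ converges at $t$, because $g_n$ does. So Theorem~\ref{T:coefficients} and~(\ref{E:quotient}) give
$$
   \sum_{k=0}^nL_kt^k\leq R_n(t)\leq\frac1{t^2(1-t)} .
$$
Now let $n\to\infty$.
\end{proof}

\begin{proposition}\label{P:lower}
For all $n\geq1$ and $k\geq0$ one has $L_k\geq H_{n-1}(1/\rho_n)\,\rho_n^k$. Hence $\liminf_k\sqrt[k]{L_k}\geq\rho$.
\end{proposition}

\begin{proof}
A prefix of an element of $X$ lies in $X$. So every element of $X\cap A_n$ of length at least $k$ is the product of an element of $X$ of length $k$ and an element of $A_n$. For $0<t<1/\rho_n$ this yields
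$$
   R_n(t)\leq\sum_{j<k}L_jt^j+L_kt^k\,g_n(t).
$$
Multiply by $H_n(t)>0$ and let $t\to1/\rho_n$. By~(\ref{E:sign}) and~(\ref{E:quotient}), we obtain $H_{n-1}(1/\rho_n)\leq L_k\rho_n^{-k}$.

If $n=1$ or $\rho_{n-1}<\rho_n$, then $H_{n-1}(1/\rho_n)>0$, and so $\liminf_k\sqrt[k]{L_k}\geq\rho_n$. Every value of the nondecreasing sequence $(\rho_n)$ is first taken at such an index, which proves the second claim.
\end{proof}

\begin{theorem}\label{T:limit}
One has $\displaystyle\lim_{n\to\infty}\rho_n=\lim_{k\to\infty}\sqrt[k]{L_k}=q_\infty=3.233636\ldots$
\end{theorem}

\begin{proof}
The first equality is given by Propositions~\ref{P:upper} and~\ref{P:lower}. It remains to show that $\rho=q_\infty$.

Let $0<t\leq1/q_\infty$. The entire function $x\mapsto f(x,t)$ has order zero and positive coefficients, and its zeros are real by Theorem~\ref{T:KLV}. Hadamard's factorization theorem gives $f(-x,t)=\prod_i(1-x/x_i)$, with all $x_i>0$. The Taylor coefficients of $1/f(-x,t)$ are then positive, so $H_n(t)>0$ for all $n$ by Lemma~\ref{L:linear}. Since $H_n(1/\rho_n)=0$, we must have $\rho_n<q_\infty$. Thus $\rho\leq q_\infty$.

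Conversely, let $0<t<1/\rho$. By Proposition~\ref{P:upper}, the expansion of $f(-\xi_0(t),t)$ in powers of $t$ converges absolutely, so $f(-\xi_0(t),t)=0$ holds numerically. On the other hand,
$$
   f(-1/t,t)=1-t^{-1}+t^{-1}-1+t^2-t^5+t^9-\cdots=t^2-t^5+t^9-\cdots>0 .
$$
So the continuous function $t\,\xi_0(t)$, which vanishes at $0$, never takes the value $1$ on $[0,1/\rho)$. It follows that $1<\xi_0(t)<1/t$. Condition (iii) of Theorem~\ref{T:KLV} then holds with $x=\xi_0(t)$, and so $t\leq1/q_\infty$. Letting $t\to1/\rho$ gives $\rho\geq q_\infty$.
\end{proof}

\begin{remark}\label{R:convergent}
Letting $t\to1/q_\infty$ in the inequality $\xi_0(t)<1/t$ gives $\sum_kL_kq_\infty^{-k}\leq q_\infty$. This agrees with Prellberg's asymptotic formula $L_k\sim Cq_\infty^kk^{-3/2}$~\cite{Prellberg}, which we have not used. The proof in the arXiv version of~\cite{FG} asserts that $L_kq_\infty^{-k}$ has a positive limit, and relies on the resulting divergence of this series. That step is therefore not valid, although its conclusion $\rho=q_\infty$ is correct, as we have just seen.
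\end{remark}

\end{document}
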